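\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{conjecture}[theorem]{\indent\sc Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title{Lambert's continued fraction and a conjecture of Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lang conjectured that a classical irrational constant $\xi$, like almost every real number, has only finitely many rational approximations with $|\xi-p/q|<q^{-2}(\log q)^{-1-\varepsilon}$. We disprove this for the field generated by the algebraic numbers and their exponentials. The number $\xi=\sqrt3\tan\sqrt3$ has infinitely many approximations with error $O\bigl(q^{-2}(\log\log q/\log q)^{5/4}\bigr)$, and so does every member of an infinite family of values of the tangent. We also show that $5/4$ cannot be replaced by an exponent larger than $2$. The approximations are Pad\'e approximants whose numerator and denominator share an exceptionally high power of $3$. We locate them by means of a $3$-adic self-similarity of Lambert's continued fraction.
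\end{abstract}

\section{Introduction}

This paper exhibits values of the tangent function which are better approximable by rational numbers than a conjecture of S.~Lang allows, and it determines their quality of approximation up to a power of the logarithm.

By a theorem of A.~Khintchine \cite{Kh}, for almost all real $\xi$ and every $\varepsilon>0$ the inequality
\begin{align}\label{Lang ineq}
\left|\xi-\frac pq\right|<\frac{1}{q^2(\log q)^{1+\varepsilon}}
\end{align}
has only finitely many rational solutions $p/q$ with $q\ge2$. Lang \cite{La1,La2} put forward the conjecture that the irrational numbers of classical analysis share this property. The word ``classical'' has to be read with some care, since the Rogers--Ramanujan continued fraction at the point $1/2$ has exponentially growing partial quotients. The central cases are the algebraic numbers and the numbers built from values of the exponential function or of other $E$-functions in the sense of Siegel. We are concerned with the following instance.

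\begin{conjecture}[Lang's conjecture for exponentials]\label{conj}
Let $\xi$ be a real irrational number in the field $\overline{\Q}\,(e^{\alpha}\mid\alpha\in\overline{\Q})$. Then \eqref{Lang ineq} has only finitely many solutions for every $\varepsilon>0$.
\end{conjecture}

The evidence comes from Pad\'e approximation. The continued fractions of Euler and Lambert show that $e$, $e^{2/m}$ and $\tan(1/m)$, for positive integers $m$, satisfy the conjecture. Their exact order of approximation is $q^{-2}\log\log q/\log q$; see P.~Bundschuh \cite{Bu} and C.~S.~Davis \cite{Da} for sharp results of this kind. A.~I.~Galochkin \cite{Ga} obtained sharp logarithmic estimates for linear forms in the values of certain hypergeometric $E$-functions. In larger classes only weaker statements are known. The irrationality exponent equals $2$ for $e^r$ with $r\in\Q\setminus\{0\}$ (see A.~Baker \cite{Ba}) and, by work of W.~Zudilin \cite{Zu} and of S.~Fischler and T.~Rivoal \cite{FR}, for all irrational values at rational points of $E$-functions with rational coefficients.

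The earlier work closest to ours is that of D.~Roy \cite{Ro}, who studied Hermite's approximants at all places of a number field simultaneously. For $\alpha$ in an imaginary quadratic field he obtained measures of approximation to $e^\alpha$ which lose only a power of the logarithm, provided that the exponential series diverges at $\alpha$ at every finite place. As far as we know, no counterexample to Conjecture~\ref{conj} has been given.

\smallskip

Our counterexamples lie on the boundary of Roy's condition. We evaluate the tangent at a point $\theta$ whose $3$-adic absolute value is $3^{-1/2}$, the radius of convergence of the $3$-adic exponential series. At such a point the numerator and the denominator of the $n$-th convergent of Lambert's continued fraction have a common factor close to $3^{n/2}$. If this factor were exactly $3^{n/2}$, the reduced fractions would be just as good as the best convergents to $e$. We prove that, for suitable $n$, the common factor is at least a constant times $n^{1/8}3^{n/2}$.

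To find these indices we keep only every third term of the recurrence satisfied by the Pad\'e approximants. Such a contraction is a classical operation on continued fractions \cite{Pe}. In our situation it reproduces the original recurrence modulo $3$, so it can be repeated indefinitely. One may view this as an elementary counterpart of B.~Dwork's Frobenius structure for Bessel functions \cite{Dw}, although we use no result from that theory. The $n$-th approximant becomes a product of matrices indexed by the ternary digits of $n$, and we choose the digits one block at a time.

\subsection{Main result}\label{subsection main}

Throughout the paper, $b$ is an integer, positive or negative, with
\begin{align}\label{b}
b\equiv1\pmod 3.
\end{align}
We choose $\theta\in\C$ with $\theta^2=3/b$ and put
\[
\xi=\theta\tan\theta=-i\theta\,\frac{e^{2i\theta}-1}{e^{2i\theta}+1}.
\]
We have $\cos\theta\ne0$ because $\pi$ is transcendental. The number $\xi$ is real, it does not depend on the sign of $\theta$, and it is transcendental by the Hermite--Lindemann theorem.

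\begin{theorem}\label{main}
There are positive constants $c_1,c_2$, depending only on $b$, with the following properties.

\medskip

$(i)$ Infinitely many reduced fractions $p/q$ with $q\ge3$ satisfy
\[
\left|\xi-\frac pq\right|<\frac{c_1}{q^2}\left(\frac{\log\log q}{\log q}\right)^{5/4}.
\]

$(ii)$ For all integers $p,q$ with $q\ge3$ we have
\[
\left|\xi-\frac pq\right|>\frac{c_2}{q^2}\left(\frac{\log\log q}{\log q}\right)^{2}.
\]
\end{theorem}

Taking $b=1$ and $b=-2$ in part $(i)$ gives the following.

\begin{corollary}\label{cor}
Conjecture~$\ref{conj}$ is false. For each of the numbers
\[
\sqrt3\,\tan\sqrt3\qquad\text{and}\qquad\sqrt{3/2}\,\tanh\sqrt{3/2},
\]
the inequality \eqref{Lang ineq} has infinitely many solutions whenever $\varepsilon<1/4$.
\end{corollary}

\begin{remark}
The functions $f_1(t)=\cos(\sqrt3\,t)$ and $f_2(t)=\sqrt3\sin(\sqrt3\,t)$ are $E$-functions with rational Taylor coefficients. By Theorem~\ref{main}~$(i)$, for every $\kappa<5/4$ there are infinitely many $(h_1,h_2)\in\Z^2$ with
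\[
0<|h_1f_1(1)+h_2f_2(1)|<H^{-1}(\log H)^{-\kappa},\qquad H=\max\{|h_1|,|h_2|\}.
\]
Thus the bound suggested by Khintchine's theorem already fails for linear forms in two values of such functions. Our method says nothing about Lang's conjecture for algebraic numbers, nor about a single value $f(1)$ as opposed to a quotient of two values. We do not know the exact logarithmic exponent of $\xi$, which lies between $5/4$ and $2$.
\end{remark}

\medskip

\noindent\textbf{Outline of the article.}
Section~\ref{Pade} recalls the Pad\'e approximants of the tangent, together with their remainders and their determinant. Section~\ref{Divisibility} contains the new part of the argument, namely the study of their divisibility by powers of $3$ (Theorem~\ref{div}). Section~\ref{Estimates} gives the Archimedean estimates, and Section~\ref{proof} deduces Theorem~\ref{main}. The appendix, Section~\ref{Appendix}, works out the first contraction for $b=1$.

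\section{Pad\'e approximants of the tangent}\label{Pade}

The material of this section goes back to Lambert (see \cite{Pe}). We include the short proofs in order to fix our normalization. Put
\[
w=-\theta^2=-\frac3b .
\]
It is convenient to index sequences by the \emph{odd} integers. Consider the recurrence
\begin{align}\label{rec}
x_{s+2}=s\,x_s+w\,x_{s-2}\qquad(s\ \text{odd}).
\end{align}
Since $w\neq0$, a solution is determined for all odd $s$ by $x_{-1}$ and $x_1$. Let $(A_s)$ and $(B_s)$ be the solutions with
\[
(A_{-1},A_1)=(1,0),\qquad(B_{-1},B_1)=(0,1).
\]
Write $F_n=1\cdot3\cdots(2n-1)$, with $F_0=1$, and set
\[
S_n=\sum_{k=0}^{\infty}\frac{w^k}{2^k\,k!\,F_{n+k+1}}\qquad(n\ge-1).
\]

\begin{lemma}\label{remainder}
For $n\ge-1$ we have
\[
A_{2n+1}+B_{2n+1}\,\xi=\frac{(-w)^{n+1}S_n}{\cos\theta}.
\]
\end{lemma}

\begin{proof}
Comparing the series term by term gives $S_{n-1}-(2n+1)S_n=wS_{n+1}$ for $n\ge0$. Hence $r_{2n+1}=(-w)^{n+1}S_n$ satisfies \eqref{rec} for $s\ge1$. Moreover $r_{-1}=S_{-1}=\cos\theta$ and $r_1=-wS_0=\theta\sin\theta$. Therefore $r_s=A_s\cos\theta+B_s\,\theta\sin\theta$ for $s\ge-1$.
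\end{proof}

\begin{lemma}\label{det}
Let $n\ge0$.

\medskip

$(i)$ The numbers $b^{\lceil n/2\rceil}A_{2n\pm1}$ and $b^{\lceil n/2\rceil}B_{2n\pm1}$ are integers.

\medskip

$(ii)$ We have $A_{2n-1}B_{2n+1}-A_{2n+1}B_{2n-1}=(-w)^n\ne0$.
\end{lemma}

\begin{proof}
By induction on $n\ge-1$, the numbers $A_{2n+1}$ and $B_{2n+1}$ are polynomials in $w$ with integer coefficients and of degree at most $\lceil n/2\rceil$. This gives $(i)$. The determinant in $(ii)$ equals $1$ for $n=0$, and by \eqref{rec} it is multiplied by $-w$ when $n$ increases by $1$.
\end{proof}

\section{Divisibility of the Pad\'e approximants}\label{Divisibility}

Let $v$ be the $3$-adic valuation of $\Q$, with $v(3)=1$, and let $\cO=\{x\in\Q\mid v(x)\ge0\}$. Put $z=i\theta$, so that $z^2=w$, and extend $v$ to $\Q(z)$. Then $v(z)=1/2$. The valuation of a vector or a matrix is the least valuation of its entries. The goal of this section is the following result.

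\begin{theorem}\label{div}
Let $(x_s)$ be a solution of \eqref{rec} with $x_{-1},x_1\in\cO$.

\medskip

$(i)$ If $n,k$ are positive integers with $n\le(3^k-1)/2$, then
\[
v(x_{2n-1})\ge\frac{n-k}2\qquad\text{and}\qquad v(x_{2n+1})\ge\frac{n-k}2 .
\]

$(ii)$ For every positive integer $\ell$ there is an integer $n$, independent of $(x_s)$, such that
\[
3^{\ell}\le n\le3^{4\ell+1}\qquad\text{and}\qquad v(x_{2n+1})\ge\frac{n+\ell-1}2 .
\]
\end{theorem}

We first embed \eqref{rec} in a class of recurrences which is stable under contraction (Proposition~\ref{contraction}). Repeated contraction gives the product formula \eqref{product}, from which $(i)$ is immediate. Part $(ii)$ requires a choice of ternary digits, which is made in Subsection~\ref{digits}.

\subsection{Admissible recurrences}

Consider the ring
\[
\cR=\{P/Q\mid P\in\Z[T],\ Q\in1+3\Z[T]\}\subset\Q(T),
\]
which contains $\cO$. For $f,g\in\cR$ we write $f\equiv g$ if $f-g\in3\cR$. The following facts are immediate on writing $f=P/Q$.

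\begin{lemma}\label{ring}
Let $f\in\cR$ and $j\in\Z$.

\medskip

$(i)$ We have $f(j)\in\cO$, $f(j\pm T)\in\cR$, $f(3T+j)\in\cR$ and $f(3T+j)\equiv f(j)$.

\medskip

$(ii)$ If $f\equiv\pm1$, then $f$ is a unit of $\cR$.

\medskip

$(iii)$ For $t,t'\in\Z$ we have $v(f(t)-f(t'))\ge v(t-t')$.
\end{lemma}

\begin{definition}
A pair $(a,\beta)\in\cR^2$ is \emph{admissible} if
\[
a(-T)=-a(T),\qquad\beta(-T)=\beta(T),\qquad a\equiv T,\qquad\beta\equiv1.
\]
A \emph{solution} for $(a,\beta)$ is a sequence of rational numbers $(x_s)$, indexed by the odd integers, such that
\begin{align}\label{genrec}
\beta(s+1)\,x_{s+2}=a(s)\,x_s+w\,\beta(s-1)\,x_{s-2}\qquad(s\ \text{odd}).
\end{align}
It is \emph{integral} if $x_{-1},x_1\in\cO$. Its \emph{state vectors} are
\[
X(n)=z^{-n}\begin{pmatrix}x_{2n-1}\\ x_{2n+1}\end{pmatrix}\qquad(n\in\Z).
\]
\end{definition}

The recurrence \eqref{rec} belongs to the admissible pair $(T,1)$.

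\subsection{Contraction of an admissible recurrence}

Fix an admissible pair $(a,\beta)$ and define the following elements of $\cR$:
\[
a_{\pm}=a(3T\pm1),\qquad\beta_0=\beta(3T),\qquad\beta_{\pm}=\beta(3T\pm2),\qquad D=a_-a_++w\beta_0^2 .
\]
Then $a_\pm\equiv\pm1$, $\beta_0\equiv\beta_\pm\equiv1$ and $D\equiv-1$. In particular $D$ is a unit of $\cR$, and we may put
\[
g_1=-\frac{a_+\beta_-}{D},\qquad g_2=\frac{\beta_0\beta_+}{D},\qquad g_3=\frac{\beta_0\beta_-}{D},\qquad g_4=\frac{a_-\beta_+}{D},\qquad E=\frac{a_+\beta_-^2}{D}.
\]
These functions satisfy
\begin{align}\label{residues}
g_1\equiv g_4\equiv1,\qquad g_2\equiv g_3\equiv E\equiv-1 .
\end{align}
The variable enters $a_\pm,\beta_0,\beta_\pm$ only through $3T$, and $D$ takes unit values at integers. Hence Lemma~\ref{ring}~$(iii)$, applied to $a$ and $\beta$, gives
\begin{align}\label{Lipschitz}
v\bigl(g_j(t)-g_j(t')\bigr)\ge v(t-t')+1\qquad(t,t'\in\Z,\ 1\le j\le4).
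\end{align}
We define the \emph{contraction} $(\tilde a,\tilde\beta)$ of $(a,\beta)$ by
\begin{align}\label{tilde}
\tilde a(T)=-\frac{a(3T)}{w}-E(1+T)+E(1-T),\qquad\tilde\beta=-\frac{\beta_-\beta_0\beta_+}{D}.
\end{align}
Finally, for $n\in\Z$ we introduce three matrices, in which every $g_j$ is evaluated at $2n$:
\[
G_{-1}(n)=\begin{pmatrix}z^{-1}&0\\ zg_1&zg_2\end{pmatrix},\quad
G_{0}(n)=\begin{pmatrix}g_1&g_2\\ wg_3&g_4\end{pmatrix},\quad
G_{1}(n)=\frac1z\begin{pmatrix}wg_3&g_4\\ 0&1\end{pmatrix}.
\]

\begin{proposition}\label{contraction}
Let $(x_s)$ be a solution for $(a,\beta)$, and put $\tilde x_\sigma=w^{-(\sigma-1)/2}x_{3\sigma}$ for odd $\sigma$.

\medskip

$(i)$ The pair $(\tilde a,\tilde\beta)$ is admissible.

\medskip

$(ii)$ The sequence $(\tilde x_\sigma)$ is a solution for $(\tilde a,\tilde\beta)$.

\medskip

$(iii)$ The state vectors $\tilde X(n)$ of $(\tilde x_\sigma)$ satisfy
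\[
X(3n+d)=G_d(n)\,\tilde X(n)\qquad(n\in\Z,\ d\in\{-1,0,1\}).
\]

$(iv)$ If $(x_s)$ is integral, then so is $(\tilde x_\sigma)$.
\end{proposition}

\begin{proof}
$(i)$ The substitution $T\mapsto-T$ sends $a_\pm$ to $-a_\mp$, sends $\beta_\pm$ to $\beta_\mp$, and fixes $\beta_0$. Hence $D$ and $\tilde\beta$ are even, and
\begin{align}\label{E minus}
E(-T)=-\frac{a_-\beta_+^2}{D}.
\end{align}
Clearly $\tilde\beta\equiv1$, and $\tilde a$ is odd. Write $a=T+3h$ with $h\in\cR$. Since $h$ is odd, we have $h(3T)\equiv h(0)=0$. By \eqref{b},
\[
-\frac{a(3T)}{w}=b\bigl(T+h(3T)\bigr)\equiv T .
\]
As $E(1+T)\equiv E(1-T)\equiv-1$, we conclude that $\tilde a\in\cR$ and $\tilde a\equiv T$.

\medskip

$(ii)$ Let $n\in\Z$, and evaluate $a_\pm,\beta_0,\beta_\pm,D$ at $2n$. The relations \eqref{genrec} for $s=6n-1$ and $s=6n+1$ read
\[
\beta_0x_{6n+1}-a_-x_{6n-1}=w\beta_-x_{6n-3},\qquad a_+x_{6n+1}+w\beta_0x_{6n-1}=\beta_+x_{6n+3}.
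\]
This is a linear system for $x_{6n+1},x_{6n-1}$ with determinant $D$. Its solution is
\begin{align}
x_{6n-1}&=\frac{\beta_0\beta_+\,x_{6n+3}-w\,a_+\beta_-\,x_{6n-3}}{D},\label{minus}\\
x_{6n+1}&=\frac{a_-\beta_+\,x_{6n+3}+w^2\beta_0\beta_-\,x_{6n-3}}{D}.\label{plus}
\end{align}
Now let $\sigma$ be odd and $s=3\sigma$. Using \eqref{minus} with $2n=\sigma+1$, and then \eqref{plus} and \eqref{E minus} with $2n=\sigma-1$, we get
\begin{align*}
\beta(s+1)\,x_{s+2}&=-\tilde\beta(\sigma+1)\,x_{s+6}-wE(1+\sigma)\,x_s,\\
w\,\beta(s-1)\,x_{s-2}&=-wE(1-\sigma)\,x_s-w^3\tilde\beta(\sigma-1)\,x_{s-6}.
\end{align*}
Substitution into \eqref{genrec} gives
\[
\tilde\beta(\sigma+1)\,x_{s+6}=w\,\tilde a(\sigma)\,x_s+w^3\tilde\beta(\sigma-1)\,x_{s-6}.
\]
After division by $w^{(\sigma+1)/2}$ this is the recurrence for $(\tilde x_\sigma)$.

\medskip

$(iii)$ Let $U,V$ be the entries of $\tilde X(n)$. By definition,
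\[
x_{6n-3}=z^{3n-2}U,\qquad x_{6n+3}=z^{3n}V .
\]
Hence \eqref{minus} and \eqref{plus} become
\[
x_{6n-1}=z^{3n}(g_1U+g_2V),\qquad x_{6n+1}=z^{3n}(wg_3U+g_4V).
\]
The three identities follow from these four formulas.

\medskip

$(iv)$ By \eqref{residues}, the matrix $G_0(0)$ has entries in $\cO$ and determinant congruent to $1$ modulo $3$. So $\tilde X(0)=G_0(0)^{-1}X(0)$ lies in $\cO^2$.
\end{proof}

We apply Proposition~\ref{contraction} repeatedly, starting from the pair $(T,1)$ and an integral solution $(x_s)$ of \eqref{rec}. A superscript $(i)$ marks the objects attached to the pair and the solution obtained after $i$ contractions. The functions $g^{(i)}_j$ and the matrices $G^{(i)}_d$ do not depend on the solution, and \eqref{residues} and \eqref{Lipschitz} hold for every $i$.

For a word $\boldsymbol d=(d_0,\ldots,d_{k-1})$ with letters in $\{-1,0,1\}$, put
\[
N(\boldsymbol d)=\sum_{i=0}^{k-1}d_i3^i,\qquad\mathcal N(\boldsymbol d)=N(\boldsymbol d)+3^k\Z .
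\]
For $n\in\mathcal N(\boldsymbol d)$ define integers $n_0=n$ and $n_{i+1}=(n_i-d_i)/3$ for $0\le i<k$. Then
\begin{align}\label{product}
X(n)=G^{(0)}_{d_0}(n_1)\,G^{(1)}_{d_1}(n_2)\cdots G^{(k-1)}_{d_{k-1}}(n_k)\,X^{(k)}(n_k).
\end{align}

\subsection{Choice of the digits}\label{digits}

To isolate $x_{2n+1}$ we multiply \eqref{product} on the left by the row vector $(0,1)$. We shall arrange that all partial products are multiples of vectors $(wu,1)$ with $u\in\cO$. For such $u$, direct multiplication gives
\begin{align}
(wu,1)\,G_0&=(g_4+wg_2u)\cdot\bigl(w\,\Phi_0(u),1\bigr),&\Phi_0(u)&=\frac{g_1u+g_3}{g_4+wg_2u},\label{step0}\\
(wu,1)\,G_{-1}&=zg_2\cdot\bigl(w\,\Phi_{-1}(u),1\bigr),&\Phi_{-1}(u)&=\frac{u+g_1}{wg_2}.\label{step1}
\end{align}
By \eqref{residues}, the numbers $g_4+wg_2u$ and $g_2$ are units of $\cO$. Moreover,
\begin{align}
&\Phi_0(u)\in\cO\ \text{ and }\ \Phi_0(u)\equiv u-1\pmod 3,\label{rule0}\\
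&\Phi_{-1}(u)\in\cO\ \text{ if }\ u\equiv-1\pmod3.\label{rule1}
\end{align}
So the digit $-1$ gains a factor $z$, and the digit $0$ adjusts the residue of $u$ at no cost.

\begin{definition}
Let $\boldsymbol d$ be a word of length $k$ with letters in $\{-1,0\}$, and let $n\in\mathcal N(\boldsymbol d)$. Put $u_0(n)=0$. As long as $i<k$ and $u_i(n)\in\cO$, put
\[
u_{i+1}(n)=\Phi_{d_i}\bigl(u_i(n)\bigr),
\]
where $\Phi_{d_i}$ is formed with the numbers $g_j=g^{(i)}_j(2n_{i+1})$. We call $\boldsymbol d$ \emph{regular} if $u_0(n),\ldots,u_k(n)$ are defined and lie in $\cO$ for every $n\in\mathcal N(\boldsymbol d)$.
\end{definition}

The numbers $u_i(n)$ depend on all the digits of $n$, including those which have not yet been chosen. The next lemma shows that a final digit $0$ removes this dependence modulo $3$.

\begin{lemma}\label{stability}
Let $\boldsymbol d$ be a regular word of length $k\ge1$ with $d_{k-1}=0$. Then the residue of $u_k(n)$ modulo $3$ is the same for all $n\in\mathcal N(\boldsymbol d)$.
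\end{lemma}

\begin{proof}
Let $n,n'\in\mathcal N(\boldsymbol d)$, and put $\delta_i=v\bigl(u_i(n)-u_i(n')\bigr)$, so that $\delta_0=\infty$. Suppose that $0\le i<k$ and $\delta_i\ge k-i$. We have $v(n_{i+1}-n'_{i+1})\ge k-i-1$. Hence, by \eqref{Lipschitz},
\[
g^{(i)}_j(2n_{i+1})\equiv g^{(i)}_j(2n'_{i+1})\pmod{3^{k-i}}\qquad(1\le j\le4).
\]
The denominator of $\Phi_0$ is a unit, and that of $\Phi_{-1}$ is $w$ times a unit. Therefore
\[
\delta_{i+1}\ge k-i\ \text{ if }d_i=0,\qquad\delta_{i+1}\ge k-i-1\ \text{ if }d_i=-1 .
\]
By induction we get $\delta_{k-1}\ge1$. Since $d_{k-1}=0$, the last step gives $\delta_k\ge1$.
\end{proof}

\begin{lemma}\label{words}
For every $\ell\ge0$ there is a regular word which ends in $0$, has exactly $\ell$ letters equal to $-1$, and has length $k$ with $2\ell+1\le k\le4\ell+1$.
\end{lemma}

\begin{proof}
For $\ell=0$ take the word $(0)$, which is regular by \eqref{rule0}. Suppose that $\boldsymbol d$, of length $k$, has the required properties for $\ell$. By Lemma~\ref{stability} there is $j\in\{0,1,2\}$ such that $u_k(n)\equiv j-1\pmod3$ for all $n\in\mathcal N(\boldsymbol d)$. Let
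\[
\boldsymbol d'=(d_0,\ldots,d_{k-1},\underbrace{0,\ldots,0}_{j},-1,0).
\]
Take $n\in\mathcal N(\boldsymbol d')\subset\mathcal N(\boldsymbol d)$. The numbers $u_0(n),\ldots,u_k(n)$ are the same for both words. By \eqref{rule0}, the next $j$ terms lie in $\cO$, and $u_{k+j}(n)\equiv-1\pmod3$. Then $u_{k+j+1}(n)\in\cO$ by \eqref{rule1}, and $u_{k+j+2}(n)\in\cO$ by \eqref{rule0}. Thus $\boldsymbol d'$ is regular. It has $\ell+1$ letters equal to $-1$, and its length lies between $k+2$ and $k+4$.
\end{proof}

\subsection{Proof of Theorem~\ref{div}}

\begin{proof}
$(i)$ Every integer $n$ with $|n|\le(3^k-1)/2$ equals $N(\boldsymbol d)$ for some word $\boldsymbol d\in\{-1,0,1\}^k$. For this word $n_k=0$, and $X^{(k)}(0)\in\cO^2$ by Proposition~\ref{contraction}~$(iv)$. Each matrix in \eqref{product} has valuation at least $-1/2$. Hence $v(X(n))\ge-k/2$, which is the assertion.

\medskip

$(ii)$ Let $\boldsymbol d$ be the word given by Lemma~\ref{words}, let $k$ be its length, and put $n=3^k+N(\boldsymbol d)$. The letters of $\boldsymbol d$ are $0$ or $-1$, so $3^k/2<n\le3^k$. In particular $3^\ell\le n\le3^{4\ell+1}$. Here $n_k=1$. Applying \eqref{step0} and \eqref{step1} successively in \eqref{product}, we obtain
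\[
z^{-n}x_{2n+1}=(0,1)\,X(n)=\eta\,z^{\ell}\,\bigl(wu_k(n),1\bigr)X^{(k)}(1)
=\eta\,z^{\ell-1}\Bigl(wu_k(n)\,x^{(k)}_1+x^{(k)}_3\Bigr)
\]
with a unit $\eta$ of $\cO$. The solution $(x^{(k)}_s)$ is integral. Since $\beta^{(k)}(2)$ is a unit, the relation \eqref{genrec} with $s=1$ shows that $x^{(k)}_3\in\cO$ as well. Hence $v(x_{2n+1})\ge(n+\ell-1)/2$.
\end{proof}

\section{Estimates}\label{Estimates}

From now on, the constants implied by $\ll$ and $\gg$ depend only on $b$.

\begin{lemma}\label{size}
For $n\ge0$ we have
\[
|B_{2n+1}|\ll F_n\qquad\text{and}\qquad0<|A_{2n+1}+B_{2n+1}\xi|\ll\frac{|w|^n}{F_{n+1}} .
\]
\end{lemma}

\begin{proof}
By \eqref{rec}, the numbers $y_n=B_{2n+1}/F_n$ satisfy
\[
y_{n+1}=y_n+\frac{w}{4n^2-1}\,y_{n-1}\qquad(n\ge1).
\]
They are bounded because $\prod_{n\ge1}\bigl(1+|w|/(4n^2-1)\bigr)$ converges. Next, $F_{n+k+1}\ge(2n+3)^kF_{n+1}$ and $|w|\le3$, so that
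\[
|F_{n+1}S_n-1|\le\exp\left(\frac{|w|}{4n+6}\right)-1\le e^{1/2}-1<1 .
\]
The second assertion now follows from Lemma~\ref{remainder}.
\end{proof}

Put $M_n=|w|^{-n/2}F_n$. Then
\begin{align}\label{M}
M_n\ll nM_{n-1}\quad(n\ge1),\qquad\log M_n\sim n\log n\quad(n\to\infty).
\end{align}

\begin{proposition}\label{pairs}
There is a constant $c_0>0$, depending only on $b$, with the following property. Let $n\ge1$ and $h$ be integers with $h\equiv n\pmod2$. For $s=2n\pm1$ put
\[
P_s=-\lambda A_s,\qquad Q_s=\lambda B_s,\qquad\text{where }\ \lambda=b^{\lceil n/2\rceil}\,3^{-(n+h)/2}.
\]
If $v(A_s)$ and $v(B_s)$ are at least $(n+h)/2$, then $P_s$ and $Q_s$ are integers. In all cases,
\begin{gather*}
|Q_{2n\pm1}|\le c_0\,3^{-h/2}M_n,\qquad|Q_{2n-1}\xi-P_{2n-1}|\le\frac{c_0\,3^{-h/2}}{M_n},\\
0<|Q_{2n+1}\xi-P_{2n+1}|\le\frac{c_0\,3^{-h/2}}{nM_n}.
\end{gather*}
\end{proposition}

\begin{proof}
The integrality follows from Lemma~\ref{det}~$(i)$. The inequalities follow from Lemma~\ref{size}, applied to $n-1$ and to $n$, because $|\lambda|\le|b|^{1/2}|w|^{-n/2}3^{-h/2}$ and $F_{n+1}\ge nF_n$.
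\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main} $(i)$}]
Let $\ell$ be large, and let $n$ be given by Theorem~\ref{div}~$(ii)$. Choose $h\in\{\ell-1,\ell\}$ with $h\equiv n\pmod2$. The valuation of a non-zero rational number is an integer, so $v(A_{2n+1})$ and $v(B_{2n+1})$ are at least $(n+h)/2$. Proposition~\ref{pairs} gives integers $P=P_{2n+1}$ and $Q=Q_{2n+1}$ with
\[
|Q|\le c_0\,3^{-h/2}M_n,\qquad0<|Q\xi-P|\le\frac{c_0\,3^{-h/2}}{nM_n}.
\]
The last bound tends to $0$ as $\ell\to\infty$. Hence $Q\ne0$ for large $\ell$.

Write $P/Q=p/q$ in lowest terms, with $q>0$. Then $0<|\xi-p/q|\to0$, so $q\to\infty$ and we obtain infinitely many distinct fractions. Since $n\le3^{4\ell+1}$, we have $3^h\gg n^{1/4}$, and therefore
\begin{align}\label{good}
q^2\left|\xi-\frac pq\right|\le|Q|\,|Q\xi-P|\le\frac{c_0^2}{3^hn}\ll n^{-5/4}.
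\end{align}
Finally, $q\ll M_n$ and \eqref{M} give $\log q\ll n\log n$, whence $n\gg\log q/\log\log q$. Inserting this into \eqref{good} proves $(i)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main} $(ii)$}]
For $n\ge1$, let $k$ be the least integer with $n\le(3^k-1)/2$. Then $3^k\le6n$. Choose $h\in\{-k,1-k\}$ with $h\equiv n\pmod2$, and put $c=\sqrt6\,c_0$. By Theorem~\ref{div}~$(i)$ and Proposition~\ref{pairs}, the two pairs $(P_s,Q_s)$ with $s=2n\pm1$ consist of integers and satisfy
\begin{align}\label{all n}
|Q_s|\le c\sqrt n\,M_n,\qquad|Q_s\xi-P_s|\le\frac{c\sqrt n}{M_n}.
\end{align}
They are linearly independent by Lemma~\ref{det}~$(ii)$.

Let $p,q$ be integers with $q\ge3$. As $\xi$ is irrational, we may assume that $q$ is large. Let $n$ be the least positive integer with $2cq\sqrt n\le M_n$. Then $n\to\infty$ as $q\to\infty$. For one of the two indices $s=2n\pm1$ the integer $pQ_s-qP_s$ is non-zero. By \eqref{all n},
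\[
1\le|pQ_s-qP_s|\le|Q_s|\,|q\xi-p|+q\,|Q_s\xi-P_s|\le c\sqrt n\,M_n\,|q\xi-p|+\frac12 .
\]
The minimality of $n$ and \eqref{M} give $M_n\ll nM_{n-1}\ll n^{3/2}q$. Consequently
\[
|q\xi-p|\gg\frac1{n^2q}.
\]
The bound $M_n\ll n^{3/2}q$ and \eqref{M} also give $n\log n\ll\log q$, that is, $n\ll\log q/\log\log q$. This proves $(ii)$.
\end{proof}

\section{Appendix: the case $b=1$}\label{Appendix}

The following data are not needed for the proofs. They allow the formulas of Section~\ref{Divisibility} to be tested by hand. For $b=1$ we have $w=-3$ and $\xi=\sqrt3\tan\sqrt3=-10.6478\ldots$, and the first approximants are as follows.
\[
\begin{array}{c|rrrrrrrrr}
s&-3&-1&1&3&5&7&9&11&13\\ \hline
A_s&-1/3&1&0&-3&-9&-36&-225&-1917&-20412\\
B_s&-1/3&0&1&1&0&-3&-21&-180&-1917
\end{array}
\]

\begin{example}
For the pair $(T,1)$ we find $D=9T^2-4$ and $E=(3T+1)/(9T^2-4)$. By \eqref{tilde},
\[
\tilde a(T)=T-\frac{3T+4}{9(T+1)^2-4}-\frac{3T-4}{9(T-1)^2-4},\qquad\tilde\beta(T)=\frac1{4-9T^2}.
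\]
The contraction of $(B_s)$ has $\tilde B_{-1}=1$, $\tilde B_1=1$ and $\tilde B_3=7$. The recurrence \eqref{genrec} for $(\tilde a,\tilde\beta)$ at $s=1$ is the identity
\[
-\frac1{32}\cdot7=\frac{17}{32}\cdot1-3\cdot\frac14\cdot1 .
\]
The word $(0,-1)$ is regular by \eqref{rule0} and \eqref{rule1}. With $n=9-3=6$, the computation in the proof of Theorem~\ref{div}~$(ii)$ predicts that $3^3$ divides $A_{13}$ and $B_{13}$. Indeed $A_{13}=-3^3\cdot756$ and $B_{13}=-3^3\cdot71$.
\end{example}

\end{document}
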